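# A short proof of the Kühn–Müller theorem on $K_2$ of plane quartics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kühn and Müller constructed a family of smooth plane quartics with three explicit elements in the kernel of the tame symbol. We prove their theorem directly from the equation of the curve, using two substitutions and a $3\times3$ table of functions. The proof needs neither Weil reciprocity nor the general existence theorem for Bloch's elements. The same equation gives a half-page proof of their integrality result, in a sharper form and without examining a model of the curve.

## 1. Introduction

### Definitions

Let $C$ be a smooth projective geometrically irreducible curve over a field $k$. The group $K_2(k(C))$ is generated by bimultiplicative symbols $\{f,g\}$, subject to $\{f,1-f\}=0$. These relations imply $\{f,g\}=-\{g,f\}$ and $\{f,f\}=\{f,-1\}$.

For a discrete valuation $v$ of $k(C)$, the *tame symbol* $T_v\{f,g\}$ is the residue class of
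$$(-1)^{v(f)v(g)}\,f^{v(g)}/g^{v(f)}.$$
The group $K_2^T(C)$ is the common kernel of the tame symbols at the closed points of $C$.

We use the notation $\{P_1,P_2,P_3\}$ of [DJZ, §4], for a construction that goes back to Bloch [Bl]. Let $P_1,P_2,P_3$ be distinct rational points, indexed modulo 3, such that the divisor class $[P_{i+1}-P_{i-1}]$ has finite order $m_i$. Define functions $h_i$ by
$$\operatorname{div}h_i=m_i(P_{i+1})-m_i(P_{i-1}),\qquad h_i(P_i)=1.\tag{1}$$
Put $S_i=\{h_{i+1},h_{i-1}\}$ and $r_i=\operatorname{lcm}(m_1,m_2,m_3)/m_i$.

The points *define an element* $\theta=\{P_1,P_2,P_3\}$ of $K_2^T(C)/\text{torsion}$ if every $S_i$ lies in $K_2^T(C)$ and has class $r_i\theta$. Such a $\theta$ is unique, and the definition is invariant under cyclic permutation of the points. We assume nothing about its existence.

### The theorems

Let $a,b\in k^\times$ and $c\in k$. Let $C\subset\mathbb P^2$ be the quartic $F=0$, where
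$$F=y^3+(3a^4-a^3c+cx)\,y^2+\bigl(a^6b^6+a^3b^3cx+(3a^2-b^6-b^3c)x^2\bigr)y+x^4 .$$
Assume that $C$ is smooth. Put
$$\infty=(0:1:0),\quad O=(0,0),\quad P=(a^3,-a^4),\quad Q=(-a^2b^3,-a^2b^6).$$
We use the constants and coordinates
$$s=c/a,\quad t=-b^3/a,\quad d=1-t,\qquad X=x/a^3,\quad Y=-y/a^4,$$
and the functions
$$U=1-X,\qquad V=Y-tX,\qquad W=V^4/Y .$$

**Theorem 1.**

1. *The line $x=a^3$ cuts out $3(P)+(\infty)$ on $C$.*
2. *The line $y=b^3x$ cuts out $3(Q)+(O)$ on $C$.*
3. *The points define elements $\{\infty,O,P\}$, $\{\infty,O,Q\}$, $\{\infty,P,Q\}$ of $K_2^T(C)/\text{torsion}$. We have $d\ne0$, and these elements are represented respectively by*
$$\alpha=\{Y,\,U\},\qquad \beta=\{V/Y,\ t^2/Y\},\qquad \gamma=\{U/d,\ W/d^4\}.$$

For $k=\mathbb Q$ this contains the main theorem of Kühn and Müller [KM, Theorem 5.3]. Their hypothesis $a\neq b$ is not needed.

**Theorem 2.** *Let $v$ be any discrete valuation of $k(C)$ with $v(s)\ge 0$ and $v(t)\ge0$. Then $T_v(\alpha)=T_v(\beta)=1$. If also $v(d)=0$, then $T_v(\gamma)=1$.*

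When $k$ is a number field, an element of $K_2^T(C)$, or its class modulo torsion, is called *integral* if its tame symbol is trivial along every component of every closed fibre of a regular proper model over $\mathcal O_k$. The valuations of these components are nonnegative on $\mathcal O_k$. So Theorem 2 immediately gives the following.

**Corollary 3.** *Let $k$ be a number field and $s,t\in\mathcal O_k$. Then $\{\infty,O,P\}$ and $\{\infty,O,Q\}$ are integral. If $1-t\in\mathcal O_k^\times$, then so is $\{\infty,P,Q\}$.*

### Previous work

The only earlier proof of Theorem 1 that I know is the one in [KM]. It obtains part 1 from a criterion for vertical flexes. It obtains part 2 by transforming $C$ into a second quartic and applying the criterion there. For part 3 it cites the general existence theorem of Dokchitser, de Jeu and Zagier [DJZ, Lemma 4.2 and Proposition 4.3]. That theorem rests on the product formula for tame symbols (Weil reciprocity). Its proof then shows that an unknown constant is a root of unity, and builds $\theta$ as a Bézout combination of the $S_i$.

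On integrality, [KM, Proposition 5.7] proves two statements over $\mathbb Q$:

- The first two elements are integral if $1/a,b,c\in\mathbb Z$.
- The element $2\{\infty,P,Q\}$ is integral if $(a,b)=\pm(\tfrac12,-1)$ and $c\in\mathbb Z$.

That proof takes about two pages. It uses strong desingularizations of auxiliary integral models, and treats separately different kinds of primes, components and singular points. The symbols $\alpha,\beta,\gamma$ appear in it, up to sign and choice of coordinates. A later general integrality criterion [BJLR, §3] requires knowing which components of a regular model the points meet.

Two ideas used below have precedents. Reading tame symbols from the extreme terms of an equation is the idea behind tempered polynomials [RV]. Liu and de Jeu [LJ, §2] verify tame symbols without reciprocity on a different family of curves. Liu and Chang [LC] also construct integral elements on families of plane quartics. I have not been able to consult their paper and make no comparison with it.

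### What is new

- **A direct proof of Theorem 1.** The flex criterion, the second quartic, the product formula, the root-of-unity argument and the Bézout combination all disappear. Beyond basic facts on divisors, the only input is that a smooth plane quartic is not hyperelliptic. Even this is used only to match the normalization in (1).
- **A much shorter proof of integrality.** One argument treats all valuations at once. It uses an involution of $C$, not noted in [KM], which exchanges $\alpha$ and $-\beta$.
- **A sharper integrality statement.** The first hypothesis of [KM] implies $s,t\in\mathbb Z$. The second implies $s\in\mathbb Z$ and $t=2$. Thus Corollary 3 contains their proposition and removes its factor 2. In the second case it also allows $c\in\frac12\mathbb Z$.

We do not revisit the other families in [KM], and we make no claim about linear independence.

## 2. Proof of Theorem 1

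Given a valuation $v$, write $f\equiv g$ for $v(f-g)>0$. Clearly $T_v\{f,g\}=1$ if $f$ and $g$ are both units at $v$. We need one more case.

**Lemma.** *Suppose $f^ig^j\equiv1$, where $i,j$ are coprime integers and $ij$ is even. Then $T_v\{f,g\}=1$. In particular, this holds if $f\equiv1$ or $g\equiv1$.*

*Proof.* Since $iv(f)+jv(g)=0$, we have $v(f)=-jn$ and $v(g)=in$ for some integer $n$. The tame symbol is therefore the residue of $(f^ig^j)^n$. ∎

### Step 1: the lines

Collecting the terms that contain $c$ gives
$$F=x^4+y^3+3a^4y^2+3a^2x^2y+b^6(a^6-x^2)y+c\,y(x-a^3)(y-b^3x).$$
After division by $a^{12}$, the equation of $C$ becomes
$$X^4=YN,\qquad N=Y^2-3Y+3X^2+t^2(1-X^2)+sUV.\tag{2}$$
In these coordinates $P=(1,1)$ and $Q=(t,t^2)$, and the two lines in the theorem are $U=0$ and $V=0$. On these lines $N$ equals $Y^2-3Y+3$ and $3X^2-3tX+t^2$, respectively. Hence
$$X^4-YN=\begin{cases}(1-Y)^3&\text{on }U=0,\\[2pt] X(X-t)^3&\text{on }V=0.\end{cases}\tag{3}$$
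This proves parts 1 and 2.

A smooth point has only one tangent line, so $P\ne Q$, that is, $d\ne0$. Since also $t\neq0$, the four points are distinct.

By (2), the line $Y=0$ cuts out $4(O)$, and the line at infinity cuts out $4(\infty)$. Therefore
$$\begin{aligned}\operatorname{div}Y&=4(O)-4(\infty),&\qquad \operatorname{div}U&=3(P)-3(\infty),\\ \operatorname{div}(V/Y)&=3(Q)-3(O),&\operatorname{div}W&=12(Q)-12(\infty).\end{aligned}\tag{4}$$

### Step 2: the symbols

Consider the following table.

| $(P_1,P_2,P_3)$ | $h_1$ | $h_2$ | $h_3$ | $(m_1,m_2,m_3)$ | $\{h_2,h_3\}$ |
|---|---|---|---|---|---|
| $(\infty,O,P)$ | $Y^3/U^4$ | $U$ | $1/Y$ | $(12,3,4)$ | $\alpha$ |
| $(O,Q,\infty)$ | $W/t^6$ | $t^2/Y$ | $Y/V$ | $(12,4,3)$ | $\beta$ |
| $(\infty,P,Q)$ | $U^4/W$ | $W/d^4$ | $d/U$ | $(12,12,3)$ | $\gamma$ |

Each row satisfies (1). The divisors are given by (4). The values at $P$ and $Q$ follow by substitution, and those at $\infty$ and $O$ follow from (2):

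- At $\infty$, both $X/Y$ and $1/Y$ vanish, and $X$ has a pole. So $V/Y=1$, $U/X=-1$ and $X^4/Y^3=N/Y^2=1$ there. Hence $Y^3/U^4=U^4/W=1$.
- At $O$, we have $U=1$ and $X^4/Y=N=t^2$. So $V/X=-t$ and $W=t^6$ there.

With $r_i=12/m_i$, each row visibly satisfies
$$h_2^{r_2}h_3^{r_3}=1/h_1,\qquad (r_2,r_3)=(4,3),\ (3,4),\ (1,4)\ \text{ respectively}.\tag{5}$$
Since $h_i(P_i)=1$, the Lemma applies to $\{h_2,h_3\}$ at each of $P_1,P_2,P_3$. At every other point both entries are units. Hence $\alpha,\beta,\gamma\in K_2^T(C)$.

### Step 3: the normalization

We first check that the $m_i$ in the table are the exact orders. A smooth plane quartic is a canonical curve of genus 3, so it has no function of degree 1 or 2 [H, IV, Proposition 5.2 and Example 5.2.1].

By (4), the class $[O-\infty]$ therefore has order 4. Likewise $[P-\infty]$, $[Q-O]$ and their difference $[P+O-Q-\infty]$ have order 3. Each of $[O-P]$, $[Q-\infty]$ and $[P-Q]$ is $\pm[O-\infty]$ plus or minus one of these three classes, so it has order 12.

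Finally, (5) gives
$$S_2=r_2S_1-r_3\{h_3,-1\},\qquad S_3=r_3S_1-r_2\{h_2,-1\}.$$
Each term $r_i\{h_i,-1\}$ is killed by 2, and it lies in $K_2^T(C)$ because $r_im_i=12$ is even. As $r_1=1$, the class of $S_1=\{h_2,h_3\}$ satisfies the definition of $\{P_1,P_2,P_3\}$. This proves part 3. ∎

## 3. Proof of Theorem 2

All coefficients in (2) and (3) are integral at $v$.

### The symbol $\alpha$

*Case A: $\min(v(X),v(Y))<0$.* The polynomial $YN$ has degree 3. If $v(X)\le v(Y)$, then (2) would give $4v(X)\ge3v(X)$ with $v(X)<0$, which is impossible. So $X/Y\equiv1/Y\equiv0$.

As at the point $\infty$, we get $V/Y\equiv1$ and $X^4/Y^3=N/Y^2\equiv1$. In particular $v(X)<0$, so $U/X\equiv-1$. Therefore
$$U^4/Y^3\equiv1,\qquad U^4/W\equiv1.\tag{6}$$
The Lemma gives $T_v(\alpha)=1$.

*Case B: $v(X),v(Y)\ge0$.* If $Y\equiv0$, then $U\equiv1$ by (2). If $U\equiv0$, then $Y\equiv1$ by (3). Otherwise $Y$ and $U$ are both units. In each case $T_v(\alpha)=1$.

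### The symbol $\beta$

Put $X'=tX/Y$, $Y'=t^2/Y$ and $\xi=X^2/Y$. Dividing (2) by $Y^2$ turns it into
$$\xi^2+(t^2-3)\xi+3=Y+Y'+s(1-X)(1-X').$$
The substitution $(X,Y)\mapsto(X',Y')$ is an involution that fixes $\xi$, so it preserves this equation. Thus $(X',Y')$ also satisfies (2). The argument for $\alpha$ now applies word for word to $\{Y',1-X'\}=-\beta$.

### The symbol $\gamma$

Assume $v(d)=0$. In Case A, the second congruence in (6) and the Lemma give $T_v(\gamma)=1$.

Now take Case B. If $X\equiv t$, then $U/d\equiv1$. If $X\equiv1$, then $Y\equiv1$ by (3), so $W/d^4\equiv1$. The Lemma applies in both situations.

We may therefore assume $X\not\equiv t$ and $X\not\equiv1$. Then $U$ is a unit, and it suffices to show that $W=V^4/Y$ is a unit.

- Suppose $Y$ is a unit. If $V\equiv0$, then (3) forces $X\equiv0$, and so $Y\equiv tX\equiv0$, a contradiction. Hence $V$ and $W$ are units.
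- Suppose $Y\equiv0$. Then $X\equiv0$ by (2). Since $X\not\equiv t$, both $t$ and $N\equiv t^2$ are units. Now (2) gives $v(Y)=4v(X)>v(X)$. Hence $v(V)=v(X)$ and $v(W)=0$.

So $T_v(\gamma)=1$. ∎
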